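# How many full twists stabilize a braid monodromy factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlamov and Kulikov proved that two braid factorizations with the same product and with factors of the same types become Hurwitz equivalent after multiplication by sufficiently many copies of the standard factorization of the full twist. We bound the number of copies in terms of the types and show that the bound is essentially optimal. For $r$ tangencies, nodes and cusps, not all of them cusps, the optimal number is exactly $r-1$, on any number $m\ge3$ of strings. For plane Hurwitz curves two copies suffice, whatever the degree and the singularities. As an application, one algebraic curve realizes, over suitable discs, all braid monodromies with given types of factors.

## Introduction

The stabilization theorem of Kharlamov and Kulikov [11, Theorem 1.1] concerns two factorizations $s,s'$ of the same braid whose factors are conjugate up to order. It says that $s\cdot\delta^{2n}=s'\cdot\delta^{2n}$ for some $n$, where $\delta^2$ is the standard factorization of the full twist $\Delta^2$ into half twists. Their proof of Orevkov's realization theorem rests on this result, and Auroux [1] later obtained an analogue for Lefschetz fibrations.

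The number $n$ produced in [11] grows with the lengths of the conjugating braids. It is therefore not bounded even on Moishezon's infinite family of cuspidal curves of degree 54 [13]. That family, like the pairs of half twists in [2], shows that $n=0$ does not suffice. We know of no earlier example that needs $n\ge2$.

In this paper we determine how large $n$ has to be. To each type $x$ we attach an integer $\nu(x)$, its width in the quasipositive order. It equals 1 for a tangency, a node and a cusp. We prove that $1+\sum\nu(x_i)$ full twists always suffice (Theorem 1.1). For a large class of types, which includes every singular fiber meeting the curve in more than one point, we prove that $\sum\nu(x_i)-\max\nu(x_i)$ may be necessary (Theorem 2.1). In particular, no bound in terms of the number of strings exists. For $r$ tangencies, nodes and cusps, not all of them cusps, we obtain the exact answer $r-1$ (Corollary 2.1).

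For projective curves the bound is much better. Two Hurwitz curves in the ruled surface $\Sigma_N$ with the same singular fibers need at most $N+1$ full twists. Thus plane curves need at most two, and all of Moishezon's curves become equivalent after one (Section 3.1). We also check that every analytic singularity is inseparable, so that the isotopy theorem [11, Theorem 3.2] is not limited to singularities $w^k=z^n$. Finally, in Orevkov's theorem over non-round discs the algebraic curve can be chosen to depend only on the types (Theorem 3.2). Over round discs even its degree cannot be so bounded [11, Remark 2.3].

Our upper bounds use the recent solution of the nodal symplectic isotopy problem in the preprint of Li, Li and Sun [12]. The smooth plane case is due to Siebert and Tian [16] in degrees up to 17, and to Gu in general (see [12, §1.1]). The lower bound does not use these results. It was suggested by Milnor's immersed circle bounding two different discs (see [14]) and by the sweepout argument of Hass, Thompson and Thurston [8]. Its main tool is a variant of the separating cosets of Hull and Osin [9].

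Section 1 contains the upper bounds and Section 2 the lower bound. Section 3 gives the applications to curves and states what remains open.

## §1. Upper bounds

**1.1. Factorizations and the quasipositive order.** Let $m\ge3$, and let $a_1,\dots,a_{m-1}$ be the standard generators of $B_m$. A *half twist* is a conjugate of $a_1$. Let $T$ be the set of local monodromies of [11, §1.3]. We use only the following properties of it.

- $B_m$ acts on $T$, and we write $x\mapsto{}^gx$ for this action.
- There is an equivariant map $\beta:T\to B_m$, and $T$ contains the powers of half twists.
- Both $\Delta^2$ and $\beta(x)$ fix $x$.

The reader may take $T=B_m$. The orbit of $x$ is its *type*.

A *factorization* is a word in $T$, possibly empty, considered up to the Hurwitz relations $x\cdot y={}^{\beta(x)}y\cdot x$. The map $\beta$ extends multiplicatively and gives the *product* of a factorization. Put $\delta^2=(a_1\cdot\ldots\cdot a_{m-1})^m$.

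We say that $s$ and $s'$ *match* if they have the same product and the same types of factors, counted with multiplicity. For such a pair put
$$\operatorname{st}(s,s')=\min\{n\ge0:\ s\cdot\delta^{2n}=s'\cdot\delta^{2n}\}.$$
Denote by $\operatorname{st}(x_1,\dots,x_r)$ the supremum of these numbers over all matching pairs with the types of $x_1,\dots,x_r$.

Write $f\le g$ if $f^{-1}g$ is quasipositive, that is, a product of half twists. This order is invariant under multiplication on both sides. Put
$$\lfloor b\rfloor=\max\{l:\Delta^{2l}\le b\},\qquad \lceil b\rceil=\min\{k:b\le\Delta^{2k}\},\qquad \nu(b)=\lceil b\rceil-\lfloor b\rfloor .$$
These are finite conjugacy invariants, and $\lceil fg\rceil\le\lceil f\rceil+\lceil g\rceil$. We apply them to $x\in T$ through $\beta$. From
$$\Delta^2=a_1^3\,(a_1^{-1}a_2a_1)\,a_1a_2\prod_{k=3}^{m-1}(a_k\cdots a_1\,a_1\cdots a_k)\tag{1.1}$$
we get $\nu(a_1^e)=\lceil a_1^e\rceil=1$ for $e=1,2,3$. These are the types of a tangency, a node and a cusp.

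**Lemma 1.1.** *Let $b\in B_k$, $k\ge2$, fix an element of the fundamental group $\pi_1$ of the punctured disc which is not a power of the boundary loop $\partial$. Then $\Delta^2\le b^e$ holds for no $e\ge0$.*

*Proof.* The Nielsen–Thurston action on the boundary of the universal cover gives a $B_k$-invariant linear order on $\pi_1\setminus\langle\partial\rangle$. Positive Dehn twists move every element weakly upward [15], and hence so do half twists. The braid $\Delta^2$ acts as conjugation by $\partial$, so it fixes no element of this set. Thus every braid $\ge\Delta^2$ moves every element strictly upward. ∎

The next statement is our only input from symplectic topology.

**Theorem of Li, Li and Sun** [12]. *Let $n\ge1$ and $e\in\{0,1,2\}$. Consider the factorizations of $a_1^e\Delta^{2n}$ into half twists and squares of half twists. Those without squares form one Hurwitz class. Those with a given number of squares, in which the transpositions of the half twists generate the symmetric group, form at most one class.*

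For $e=0$ this is part of [12, Theorem 18.1]. For $e=1,2$ it is the combination of Theorems 14.1 and 17.1 of [12] for the germ $(w^2-z^{2n+e})\prod_{j=3}^m(w-jz^n)=0$, whose braid is $a_1^e\Delta^{2n}$. If there is just one square, the condition on transpositions holds automatically, because two complementary sublinks have linking number at least $m-1\ge2$.

**1.2. Central blocks.** Call a factorization *central* if its product is central. Call it *generating* if the braids of its factors generate $B_m$ modulo the center. The following lemma is standard; cf. [11, Proposition 1.1] and [1].

**Lemma 1.2.** *Let $v$ be central and let $g\in B_m$.*

*(i) The factorization $v$ commutes with every factorization, and it is unchanged by cyclic permutations of its factors.*

*(ii) If $v$ or $c$ is generating, then ${}^gv\cdot c=v\cdot c$.*

*Proof.* We have $v\cdot u={}^{\beta(v)}u\cdot v=u\cdot v$. If $v=v'\cdot y$ with $y\in T$, then $\beta(v')$ fixes $y$, so $v=y\cdot v'$. This proves (i).

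For any $y\in T$ we have $v\cdot y=y\cdot v={}^{\beta(y)}v\cdot y$. So a central block can be conjugated by any factor of $c$, and hence by the group which these factors generate. If $y$ is a factor of $v$ itself, write $v=y\cdot v'$. Then $v={}^{\beta(y)}v'\cdot y=y\cdot{}^{\beta(y)}v'={}^{\beta(y)}v$. ∎

A *smoothing* of $x\in T$ is a factorization $\check x$ into half twists, possibly empty, whose product equals $\beta(x)$ modulo the center. Note that $x\cdot\check x=\check x\cdot x$.

**Lemma 1.3.** *Let $x'={}^gx$ and $\check x'={}^g\check x$. Suppose that $v_1\cdot x'\cdot v_2$ is central, and that either it or $c$ is generating. Then for all $u_1,u_2$*
$$(u_1\cdot x\cdot u_2)\cdot(v_1\cdot\check x'\cdot v_2)\cdot c=(u_1\cdot\check x\cdot u_2)\cdot(v_1\cdot x'\cdot v_2)\cdot c .$$

*Proof.* If $v_1\cdot x'\cdot v_2$ is generating, so is $v_1\cdot\check x'\cdot v_2$. By Lemma 1.2(ii) we may conjugate both of these blocks by $g^{-1}$, and thus assume $g=1$. Put $v=v_2\cdot v_1$. By Lemma 1.2(i) the two blocks equal $x\cdot v$ and $\check x\cdot v$, and
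$$u_1\cdot x\cdot u_2\cdot(\check x\cdot v)=u_1\cdot x\cdot\check x\cdot v\cdot u_2=u_1\cdot\check x\cdot x\cdot v\cdot u_2=u_1\cdot\check x\cdot u_2\cdot(x\cdot v).\qquad∎$$

**1.3. Effective stabilization.**

**Theorem 1.1.** *Let $s=x_1\cdot\ldots\cdot x_r$ and $s'$ match, and put $h=\lceil\beta(s)\rceil-\sum\lfloor x_i\rfloor$. Then*
$$\operatorname{st}(s,s')\le h+1\le1+\sum\nu(x_i).$$
*If $s'$ is generating, then $\operatorname{st}(s,s')\le h$.*

*Proof.* After Hurwitz moves we have $s'=x_1'\cdot\ldots\cdot x_r'$ with $x_i'={}^{g_i}x_i$. Choose a smoothing $\check x_i$ with product $\beta(x_i)\Delta^{-2\lfloor x_i\rfloor}$, and put $\check x_i'={}^{g_i}\check x_i$. Choose a factorization $q$ of $\beta(s)^{-1}\Delta^{2\lceil\beta(s)\rceil}$ into half twists. For $0\le j\le r$ put
$$U_j=\check x_1\cdots\check x_j\cdot x_{j+1}\cdots x_r,\qquad V_j=x_1'\cdots x_j'\cdot\check x_{j+1}'\cdots\check x_r'\cdot q .$$
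All the $V_j$ are central. Both $V_0$ and $q\cdot U_r$ are factorizations of $\Delta^{2h}$ into half twists. Hence $h\ge0$, and both equal $\delta^{2h}$ by the theorem of Li, Li and Sun.

Take $c=\delta^2$. If $s'$ is generating, then so is every $V_j$, and we take $c$ empty instead. Lemma 1.3 gives $U_{j-1}\cdot V_{j-1}\cdot c=U_j\cdot V_j\cdot c$. Therefore
$$s\cdot\delta^{2h}\cdot c=U_r\cdot V_r\cdot c=s'\cdot q\cdot U_r\cdot c=s'\cdot\delta^{2h}\cdot c .$$
The inequality $h\le\sum\nu(x_i)$ follows from the subadditivity of $\lceil\,\cdot\,\rceil$. ∎

**Theorem 1.2.** *Let $x_1,\dots,x_r$ be tangencies, nodes and cusps. Then $\operatorname{st}(x_1,\dots,x_r)\le r$. If they are not all cusps, then $\operatorname{st}(x_1,\dots,x_r)\le r-1$.*

*Proof.* Let $s=x_1\cdots x_r$ and $s'=x_1'\cdots x_r'$ match, with $x_i'$ conjugate to $x_i$. If some factor is not a cusp, arrange that $x_r$ is such a factor and put $n=r-1$. Otherwise put $n=r$. The case $n=0$ is trivial.

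Smooth each factor into one, two or three equal half twists. By (1.1), the braid $(x_i')^{-1}\Delta^2$ has a generating factorization $q_i$ into half twists, and $\check x_i'\cdot q_i=\delta^2$. Applying Lemma 1.3 for $i=1,\dots,n$, we get
$$s\cdot\delta^{2n}=u\cdot(x_1'\cdot q_1)\cdots(x_n'\cdot q_n),$$
where $u$ is $s$ with its first $n$ factors smoothed. By Lemma 1.2(i) we can nest the central blocks and move them to the left:
$$s\cdot\delta^{2n}=x_1'\cdots x_n'\cdot(q_n\cdots q_1\cdot u).$$
If $n=r$, the bracket factorizes $\Delta^{2n}$ into half twists, so it is $\delta^{2n}$. If $n=r-1$, it factorizes $x_r'\Delta^{2n}$. It then consists of half twists and, when $x_r'$ is a node, one square. So it equals $x_r'\cdot\delta^{2n}$ by the theorem of Li, Li and Sun. ∎

## §2. The lower bound

**2.1. Statement.** Call $x\in T$ *split* if $\beta(x)$ is nontrivial, quasipositive, and conjugate into $B_p\times B_{m-p}$ for some $0<p<m$. The monodromy of an algebraic curve around a singular fiber is split whenever that fiber contains at least two points of the curve. By Lemma 1.1, no nonnegative power of a split braid is $\ge\Delta^2$. In particular, a split braid is not central, and $\nu(x)=\lceil x\rceil\ge1$.

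**Theorem 2.1.** *For any split $x_1,\dots,x_r$,*
$$\sum\nu(x_i)-\max\nu(x_i)\ \le\ \operatorname{st}(x_1,\dots,x_r)\ \le\ \sum\nu(x_i)+1 .$$

Together with Theorem 1.2 this gives the following.

**Corollary 2.1.** *For every $m\ge3$ and every list of $r$ tangencies, nodes and cusps, not all of them cusps, $\operatorname{st}(x_1,\dots,x_r)=r-1$.*

Only the left inequality of Theorem 2.1 remains to be proved. For the rest of this section fix $r\ge2$ and an integer $n$ with
$$0\le n<\sum\nu(x_i)-\max\nu(x_i).\tag{2.1}$$
We identify $x_i$ with its braid, since factorizations that differ as factorizations into braids also differ over $T$.

We first construct two factorizations of a word in a free group. Then we find an invariant that distinguishes them after $n$ stabilizations in a free product. Finally we transfer this invariant to $B_m$.

**2.2. A word with two deletions.** In the letters $y_1,\dots,y_r$ put
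$$R_i=y_{i+1}\cdots y_r\,y_1\cdots y_{i-1},\qquad C_i=y_iR_iy_i^{-1}R_i^{-1},\qquad W_i=C_i^Ky_iC_i^{-K},\qquad w=W_1\cdots W_r .$$
Here $K$ is large, and the word $w$ is left unreduced. Since $R_iy_i=y_{i+1}R_{i+1}$, with indices modulo $r$, we have $C_1\cdots C_r=1$. The letters $y_i^{\pm1}$ are said to have *color* $i$.

Let $J$ be a set of at least two colors. Erase from $w$ all letters of other colors. A *$J$-deletion* is a choice of one occurrence of $y_j$ for each $j\in J$ such that deleting these occurrences leaves a freely trivial word. Let $E_i$ be the element of the free group represented by what is left of $W_i$. Thus $E_1\cdots E_r=1$. The *state* of the deletion is 0 if all $E_i=1$, and 1 otherwise. A $J$-deletion restricts to a $J'$-deletion for every $J'\subset J$ with $|J'|\ge2$.

**Lemma 2.1.** *If $K$ is large enough in terms of $r$, then every $J$-deletion removes exactly one letter from each $W_i$ with $i\in J$, and its state is preserved by restriction.*

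*Proof.* Work in the free group on the colors in $J$, keeping the notation $C_i,R_i,W_i$ for the images. "Bounded" will mean bounded in terms of $r$ alone.

For $i\notin J$ the word $C_i$ becomes trivial. At most $r$ of its copies lose a letter, so $E_i$ has bounded length.

For $i\in J$ the word $W_i$ is reduced. The word $C_i$ is cyclically reduced, has length $2|J|$, and is not a proper power. As a cyclic word it has one positive and one negative run. Comparing these runs shows that the cyclic words $C_i^{\pm1}$, $i\in J$, are pairwise distinct, except that $C_j=C_i^{-1}$ when $J=\{i,j\}$. Periodic words with distinct cyclic periods of length $2|J|$ have no common subword of that length. Also, the reduced form of $E_i$ consists of boundedly many subwords of $C_i^{\infty}$ followed by boundedly many subwords of $C_i^{-\infty}$.

Suppose that $W_i$, with $i\in J$, loses no letter. Then
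$$C_i^Ky_i^{-1}C_i^{-K}=E_{i+1}\cdots E_rE_1\cdots E_{i-1}.$$
If $|J|\ge3$, the reduced form of the right side cannot contain $C_i^K$. If $|J|=2$, it has the form $PQ$, where $P$ consists of boundedly many subwords of $C_i^{-\infty}$ and $Q$ of boundedly many subwords of $C_i^\infty$. But the equality forces $P$ to contain $C_i^K$ or $Q$ to contain $C_i^{-K}$, which is impossible for large $K$. Since $|J|$ letters are deleted in all, the first assertion follows. In particular $E_i=1$ for $i\notin J$.

Now let $|J|\ge3$ and $i\in J$. The element $E_i$ is the inverse of the product of the other $E_j$, so the comparison of subwords bounds its length. Since $W_i$ loses one letter, $W_iE_i^{-1}$ is conjugate to a letter. Hence so is $y_i\,(C_i^{-K}E_i^{-1}C_i^K)$.

Suppose $E_i\notin\langle C_i\rangle$. Then $E_i^{-1}$ does not fix the infinite word $C_iC_i\cdots$, so the cancellation in the bracket is bounded. For large $K$ its reduced form therefore begins with $C_i^{-1}$ and ends with $C_i$. The product with $y_i$ is then cyclically reduced and longer than one letter, a contradiction.

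Thus $E_i=C_i^{e_i}$. Restricting to two colors $i,j$, where $C_j=C_i^{-1}\neq1$, gives $e_i=e_j$. So the deletion and all its restrictions have state 0 exactly when this common exponent vanishes. ∎

Fix such a $K$. For $J=\{1,\dots,r\}$ there are two evident deletions. Deleting the middle letter of each $W_i$ gives $E_i=1$, so the state is 0. Deleting instead the next occurrence of $y_i$ in each $W_i$ gives $E_i=C_i$, so the state is 1. They correspond to the two factorizations
$$w=\prod_{i=1}^r p_iy_ip_i^{-1}=\prod_{i=1}^r p_i'y_i(p_i')^{-1},\qquad p_i=C_i^K,\quad p_i'=C_1\cdots C_{i-1}C_i^Ky_iR_i .\tag{2.2}$$
Here $p_i$, respectively $p_i'$, is the product of the undeleted letters preceding the $i$-th deleted one.

Consider noncrossing partitions of the letters of $w$ into monochromatic blocks. The exponent sums of the blocks of each color add up to 1. Call a color *passive* if none of its blocks has negative exponent sum. Such a color has one block of sum 1, its *main* block, and its other blocks have sum 0.

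Suppose that the set $J$ of passive colors has at least two elements. Choose a positive letter in each main block. This is a $J$-deletion, because a word with a noncrossing partition into monochromatic blocks of sum 0 is trivial: one can remove innermost blocks one at a time. We call the state of this deletion the *state of the partition*.

**Lemma 2.2.** *The state of a partition is well defined, and it does not change when two blocks of the same color are merged into a new noncrossing partition.*

*Proof.* Replace the chosen letter of one main block by another positive letter of that block. By Lemma 2.1 both letters lie in the same $W_i$, and no other chosen letter lies between them. Among the letters with colors in $J$, those between the two form whole blocks of sum 0 together with letters of this main block. They therefore represent a power of the letter in question, and $E_i$ does not change.

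Merging two blocks can only enlarge the set of passive colors, and for the old passive colors we may keep the chosen letters. So the state is preserved by Lemma 2.1. ∎

**2.3. Factorizations in a free product.** Let $G=B_m/\langle\Delta^2\rangle$, and denote images in $G$ by bars. Let $\widehat G=G*F*F'$, where $F$ is free on $t_1,\dots,t_r$ and $F'$ is a finitely generated free group. Substitute $y_i=t_i\bar x_it_i^{-1}$ in $w$.

Call a tuple in $\widehat G$ *admissible* if its product is $w$ and its entries are, in some order, conjugates of $\bar x_1,\dots,\bar x_r$ and $nm(m-1)$ conjugates of $\bar a_1$. Appending the factors of $\delta^{2n}$ to the two factorizations (2.2) gives two admissible tuples, which we call the *model tuples*.

**Lemma 2.3.** *Admissible tuples have a state in $\{0,1\}$ with the following properties.*

*(i) It is invariant under Hurwitz moves.*

*(ii) It is preserved by every homomorphism $G*F*F'\to G*F$ which is the identity on $G*F$.*

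*(iii) The two model tuples have different states.*

*Proof.* We use transverse pictures, in the spirit of Kamada's charts [10]. Let $X$ be the wedge of an aspherical complex $BG$ with one circle for each free generator of $F*F'$. Let $o_i$ be the midpoint of the circle $t_i$.

An admissible tuple is represented by a map $f:P\to X$, where $P$ is a disc with one hole for each entry. The boundaries of the holes map to $BG$. The outer boundary maps by a fixed loop spelling $w$, in which a letter $y_i^{\pm1}$ is traced as $t_i\bar x_i^{\pm1}t_i^{-1}$.

Make $f$ transverse to the $o_i$. Their preimage consists of circles, which we ignore, and of disjoint cooriented arcs. The arcs have two endpoints on each letter of $w$. They cut the disc into subdiscs, which we call regions.

By the coorientation, each region is of one of two kinds. It may meet the outer boundary in the middle parts of letters of a single color $i$. Its boundary then represents a conjugate of $\bar x_i^k$, where $k$ is the exponent sum of these letters. Or it may contain no middle part of a letter. Its boundary is then null-homotopic, and we put $k=0$. The regions of the first kind define a noncrossing partition of $w$ into monochromatic blocks.

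*At least two colors are passive.* Kill $F*F'$, and lift the monodromies of the holes to the corresponding conjugates of $x_1,\dots,x_r,a_1$ in $B_m$. The product over a region is then a quasipositive braid. It is conjugate to $x_i^k\Delta^{2c}$ for some integer $c$.

The numbers $k$ of each color add up to 1. Counting exponent sums in $B_m$, we see that the numbers $c$ of all the regions add up to $n$. If $k\ge0$, then $c\ge0$, since otherwise $\Delta^2\le x_i^k$. If $k<0$, then $x_i\le x_i^{-k}\le\Delta^{2c}$, so $c\ge\nu(x_i)$. Hence the sum of $\nu(x_i)$ over the non-passive colors is at most $n$. By (2.1), at least two colors are passive.

Define the state of the tuple to be the state of this partition.

*Independence of $f$.* Since $X$ is aspherical, two maps representing the same tuple are homotopic relative to the outer boundary. The subgroup $G$ is malnormal in $\widehat G$, and the holes have nontrivial monodromy. So the homotopy can be chosen to keep the boundaries of the holes in $BG$.

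In a generic homotopy the preimage of the $o_i$ changes by isotopies, births, deaths and saddles. Only a saddle between two different arcs affects the partition. It merges two blocks of one color, or splits one block in two. Lemma 2.2 shows that the state is constant.

A Hurwitz move amounts to composing $f$ with a diffeomorphism of $P$ fixed on the outer boundary, which gives (i). A homomorphism as in (ii) is induced by a retraction of $X$ onto the subcomplex corresponding to $G*F$. Composing $f$ with it adds only circles to the preimage of the $o_i$, because $w$ involves no generator of $F'$. This gives (ii).

For (iii), take one of the two deletions in (2.2), and join the undeleted letters in noncrossing cancelling pairs. Enclose each pair between two parallel arcs. Cut off each deleted letter by one arc, and put a hole with monodromy $\bar x_i$ behind this arc. Put the holes of $\delta^{2n}$ in the region containing the base point.

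This picture defines a map $f$. Use paths that follow the outer boundary and pass the earlier holes on their inner side. Along them the monodromy of $f$ is the corresponding model tuple. All colors are passive, so the state is that of the chosen deletion. ∎

**2.4. Lifting braids to a free product.** For a finite set $\Lambda$ of positive integers, let $G_\Lambda$ be the free product of $G$ with the free group on letters $\tau_k$, $k\in\Lambda$.

**Lemma 2.4.** *Let $Q\subset G$ be finite and let $M\ge1$. There are elements $\psi,g_1,\dots,g_r\in G$, disjoint $M$-element sets $\Lambda_1,\dots,\Lambda_r$ of positive integers, and maps $\sigma_\Lambda:G\to G_\Lambda$ for all $\Lambda\subset\bigcup\Lambda_i$, with the following properties.*

*(i) $\sigma_\Lambda(q)=q$ for $q\in Q$. In $\sigma_\Lambda(g_i)$ each $\tau_k$ with $k\in\Lambda\cap\Lambda_i$ occurs exactly once, and no other $\tau_k$ occurs.*

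*(ii) For $\Lambda'\subset\Lambda$, the substitution $\tau_k\mapsto\psi^k$, $k\in\Lambda\setminus\Lambda'$, takes $\sigma_\Lambda$ to $\sigma_{\Lambda'}$.*

*(iii) $\sigma_\Lambda(g^{-1})=\sigma_\Lambda(g)^{-1}$. For any $f,g\in G$ there is a set of at most six integers such that $\sigma_\Lambda(fg)=\sigma_\Lambda(f)\sigma_\Lambda(g)$ whenever $\Lambda$ avoids this set.*

*Proof.* Step 2 below is a form of the triangle lemmas of [9, Lemma 3.9] and [7]; see also [4]. We include its proof.

The group $G$ has finite index in the mapping class group of a sphere with $m+1$ punctures. It has no nontrivial finite normal subgroup. Indeed, an element of such a subgroup commutes with a power of each half twist, so it preserves all arcs between the punctures of the disc and is trivial. By [6, Theorems 6.8 and 6.14], $G$ contains a hyperbolically embedded infinite cyclic subgroup $H=\langle\psi\rangle$.

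Let $\Gamma$ be the corresponding Cayley graph. Its edges are labelled by a set $S\subset G$ and by all the $\psi^k\neq1$. For a left coset $Y$ of $H$, a *$Y$-edge* is an edge of the second kind joining points of $Y$. We need only the polygon inequality [9, Lemma 2.4], in the following form.

(P) There is a nondecreasing function $\phi\ge0$ such that, if a closed path composed of $l$ geodesics has exactly one $Y$-edge and its label is $\psi^k$, then $|k|\le\phi(l)$.

*Step 1: projections.* By (P), the set of points of $Y$ nearest to a given $f\in G$ is finite. Order $Y$ by the exponent of $\psi$, and let $p_Y(f)$ be the least point of this set. Define $d_Y(f,g)\in\mathbb Z$ by $p_Y(g)=p_Y(f)\psi^{d_Y(f,g)}$. These definitions are equivariant, and $d_Y(f,g)=d_Y(f,h)+d_Y(h,g)$. Closing a path through $p_Y(g)$ and $p_Y(f)$, we obtain from (P):

(a) If a path from $f$ to $g$ composed of $l$ geodesics has no $Y$-edge, then $|d_Y(f,g)|\le\phi(l+3)$.

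Put $c=\phi(4)$. If $|d_Y(f,g)|>c$, then every geodesic from $f$ to $g$ has exactly one $Y$-edge. This edge starts at distance $\operatorname{dist}(f,Y)$ from $f$, and
$$\operatorname{dist}(f,g)=\operatorname{dist}(f,Y)+1+\operatorname{dist}(Y,g).\tag{2.3}$$
So there are finitely many such cosets, and they are linearly ordered by their distance from $f$. Next:

(b) Let $Y\ne Y'$, and suppose $|d_{Y'}(v,h)|>2c$ for some $v\in Y$. Then the points of $Y$ nearest to $h$ are exactly the points of $Y$ nearest to $Y'$.

Indeed, any two points of $Y$ are joined by a $Y$-edge. So (a) gives $|d_{Y'}(v',h)|>c$ for all $v'\in Y$. Now apply (2.3) to $v'$, $h$ and $Y'$.

*Step 2: triangles.* Let $Y_1,\dots,Y_p$ be the cosets with $|d_Y(f,g)|>6c$, in order of distance from $f$, and let $h\in G$.

For $i<j$, take a point $v\in Y_i$ on a geodesic from $f$ to $g$, before its $Y_j$-edge. By (a), $|d_{Y_j}(f,v)|\le c$. Suppose $|d_{Y_j}(f,h)|>3c$. Then (b) applies to both $h$ and $g$, and gives $p_{Y_i}(h)=p_{Y_i}(g)$ for all $i<j$. Symmetrically, $|d_{Y_j}(h,g)|>3c$ gives $p_{Y_i}(h)=p_{Y_i}(f)$ for all $i>j$.

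Each $j$ satisfies at least one of these two inequalities. Let $j$ be the largest index satisfying the first, or $0$ if there is none. Then
$$p_{Y_i}(h)=p_{Y_i}(g)\ \text{ for } i<j,\qquad p_{Y_i}(h)=p_{Y_i}(f)\ \text{ for } i>j+1.\tag{2.4}$$
Thus each side of the triangle $f,g,h$ has at most two exceptional cosets.

*Step 3: the maps.* Let $\Lambda$ consist of integers greater than $6c$. For a coset with $d_Y(f,g)=\pm k$ and $k\in\Lambda$, put
$$\theta_Y(f,g)=p_Y(f)\,\tau_k^{\pm1}\,p_Y(g)^{-1}.$$
Let $\Theta(f,g)$ be the product of these elements in order of distance from $f$. Then $\Theta(g,f)=\Theta(f,g)^{-1}$ and $\Theta(hf,hg)=h\Theta(f,g)h^{-1}$.

Put $\sigma_\Lambda(g)=\Theta(1,g)\,g$. Property (ii) holds because $\tau_k\mapsto\psi^k$ kills $\theta_Y$. The first part of (iii) is immediate.

Suppose that $\Lambda$ avoids the at most six values $|d_Y|$ taken by the exceptional cosets on the three sides of a triangle $f,g,h$. Let $\Theta_f$ be the product of the $\theta_Y(f,g)$ with $p_Y(g)=p_Y(h)$, in order of distance from $f$. Define $\Theta_g$ and $\Theta_h$ in the same way. By (2.4), $\Theta(f,g)=\Theta_f\Theta_g^{-1}$, and likewise for the other two sides. Hence $\Theta(f,g)=\Theta(f,h)\Theta(h,g)$. For the triangle with vertices $1,f,fg$ this gives (iii).

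*Step 4: the elements $g_i$.* Take $u\in S\setminus H$, put $c'=\phi(2M+3)$, and let
$$g=\psi^{k_1}u\,\psi^{k_2}u\cdots u\,\psi^{k_M},\qquad k_j>c'.$$
Let $Y_j$ be the coset containing the edge $\psi^{k_j}$ of the corresponding path from 1 to $g$.

These cosets are distinct. Otherwise take $Y_i=Y_j$ with $j-i>0$ minimal. Then $j>i+1$, since $u\notin H$. Close the subpath between the two edges inside $Y_i$. The resulting closed path has exactly one $Y_{i+1}$-edge, contrary to (P).

Now (a) gives $|d_{Y_j}(1,g)-k_j|\le2c'$, and $|d_Y(1,g)|\le c'$ for all other cosets $Y$. Construct $g_1,\dots,g_r$ in this way, using $rM$ exponents that differ pairwise by more than $4c'$. Take them so large that all the numbers $d_{Y_j}(1,g_i)$ exceed $6c$, $c'$ and every $|d_Y(1,q)|$ with $q\in Q$. Let $\Lambda_i$ be the set of these numbers for $g_i$. Then (i) holds. ∎

**2.5. Proof of Theorem 2.1.** Apply Lemma 2.4 with $Q=\{\bar x_1,\dots,\bar x_r,\bar a_1,\dots,\bar a_{m-1}\}$ and a number $M$ to be fixed below. Lift the $g_i$ to $B_m$ and substitute $y_i=g_ix_ig_i^{-1}$ in (2.2). We obtain matching factorizations $s,s'$ with the prescribed types.

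Suppose that $s\cdot\delta^{2n}=s'\cdot\delta^{2n}$. Let $z^0,\dots,z^p$ be the images in $G$ of a sequence of tuples joining the two sides by single Hurwitz moves. For each tuple $z^l$ fix the following relations in $G$:

- for each entry, an expression $hqh^{-1}$, where $q$ is the appropriate element among $\bar x_1,\dots,\bar x_r,\bar a_1$;
- the equality of the product of the entries with $w$, written as a word in the $g_i$ and $\bar x_i$;
- for $l=0$ and $l=p$, the defining expressions of the entries as words in the $g_i$ and the elements of $Q$.

The relations of the *step* $l\to l+1$ are those of $z^l$ and $z^{l+1}$, together with the formulas of the Hurwitz move. Count each entry, each conjugator $h$, each $g_i$ and each element of $Q$ as one letter. Then the total length of the relations of a step is at most a number $L$ depending only on $r,K,m,n$. Take $M>6L$.

By Lemma 2.4(iii), each relation is preserved by $\sigma_\Lambda$ as soon as $\Lambda$ avoids a certain set attached to that relation. For one step these sets have at most $6L$ elements in all. So we can choose a set $\Lambda(l)$ that avoids them and has exactly one element in each $\Lambda_i$.

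For any $\Lambda$ that meets every $\Lambda_i$, put $t_i=\sigma_\Lambda(g_i)$. By Lemma 2.4(i) we then have $G_\Lambda=G*F*F'$, with $F$ free on the $t_i$. The factor $F'$ is trivial for $\Lambda=\Lambda(l)$.

The tuples $\sigma_{\Lambda(l)}(z^l)$ and $\sigma_{\Lambda(l)}(z^{l+1})$ are admissible and differ by a Hurwitz move. So they have the same state.

For $0<l<p$, the union $\Lambda=\Lambda(l-1)\cup\Lambda(l)$ still avoids the sets attached to the relations of $z^l$. Hence $\sigma_\Lambda(z^l)$ is admissible. The substitutions of Lemma 2.4(ii) take it to $\sigma_{\Lambda(l-1)}(z^l)$ and to $\sigma_{\Lambda(l)}(z^l)$. Both substitutions are the identity on $G$ and send $t_i$ to $t_i$. By Lemma 2.3(ii), these three tuples have the same state.

It follows that $\sigma_{\Lambda(0)}(z^0)$ and $\sigma_{\Lambda(p-1)}(z^p)$ have the same state. But these are the two model tuples, which contradicts Lemma 2.3(iii). Hence $\operatorname{st}(s,s')>n$. ∎

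## §3. Hurwitz curves

**3.1. Fiber sums.** We use the terminology of [11, §3]. A Hurwitz curve of degree $m$ in $\Sigma_N$ has analytic singularities. Its braid monodromy factorization has quasipositive factors and product $\Delta^{2N}$. Multiplication by $\delta^{2n}$ corresponds to the fiber sum with a generic algebraic curve of degree $m$ in $\Sigma_n$. Plane curves are the case $N=1$.

By [11, Theorem 3.2], $Z$-generic curves with inseparable singularities are $H$-isotopic exactly when they have the same braid monodromy type. Here *inseparable* means that the local braid fixes only the powers of $\partial$ in $\pi_1$. This is verified in [11] for the germs $w^k=z^n$. The general case may well be known to specialists; compare Carmona's theorem that braid monodromy determines the embedded topology of an algebraic curve [5].

**Lemma 3.1.** *Every reduced analytic germ not containing the fiber is inseparable.*

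*Proof.* Let the germ have degree $k\ge2$ over the base, and let $b\in B_k$ be its braid. After the substitution $z\mapsto z^e$ with $e=k!$, it splits into branches $w=zf_j(z)$ with $f_j$ holomorphic. So $b^e=\Delta^2b'$, where $b'$ is the quasipositive braid of $\prod(w-f_j(z))=0$. Apply Lemma 1.1. ∎

**Theorem 3.1.** *Let $s,s'$ be braid monodromy factorizations of two Hurwitz curves of degree $m$ in $\Sigma_N$ whose singular fibers have the same types.*

*(i) We have $\operatorname{st}(s,s')\le N+1$. In particular, two full twists suffice for plane curves.*

*(ii) Suppose that both curves are irreducible. Suppose also that the factors of $s$ other than tangencies and nodes occur, by type and with multiplicity, among the factors of some Hurwitz curve of degree $m'<m$ in $\Sigma_n$. Then $\operatorname{st}(s,s')\le n$.*

*(iii) If the curves are $Z$-generic and $n\ge\operatorname{st}(s,s')$, then their fiber sums with a generic algebraic curve in $\Sigma_n$ are $H$-isotopic.*

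*Proof.* Since $\lfloor x_i\rfloor\ge0$ for all factors, (i) follows from Theorem 1.1. Part (iii) follows from Lemma 3.1 and [11, Theorem 3.2].

For (ii), take the factorization of the auxiliary curve in $B_{m'}\subset B_m$. Replace its superfluous factors by products of half twists. Then append $n$ copies of
$$\prod_{k=m'}^{m-1}(a_k\cdot\ldots\cdot a_1\cdot a_1\cdot\ldots\cdot a_k).$$
The result $v$ is a generating factorization of $\Delta^{2n}$. Replacing its remaining factors by half twists as well, with the same products, gives $\delta^{2n}$.

By Lemma 1.3, $s\cdot\delta^{2n}=s_0\cdot v$, where $s_0$ is obtained from $s$ by smoothing all factors other than tangencies and nodes. Likewise $s'\cdot\delta^{2n}=s_0'\cdot v$. The factorizations $s_0$ and $s_0'$ of $\Delta^{2N}$ have the same number of squares. By irreducibility, the transpositions of each act transitively and so generate the symmetric group. Hence $s_0=s_0'$ by the theorem of Li, Li and Sun. ∎

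**Example 3.1.** Moishezon's curves of degree 54 with 378 cusps and 756 nodes are irreducible, as one sees from their description in [3, §4]. For generic forms $f,g$ of degrees 16 and 24, the curve $f^3+g^2=0$ has degree 48 and 384 cusps. So Theorem 3.1(ii) applies with $n=1$. These infinitely many inequivalent factorizations all become equal after one multiplication by $\delta^2$.

**3.2. One curve for all realizations.**

**Theorem 3.2.** *Fix types $x_1,\dots,x_r$ of algebraic singular fibers of degree $m$. There is one algebraic curve $C\subset\Sigma_N$, disjoint from the exceptional section, with the following property. Every factorization $b$ with these types is a braid monodromy factorization of $C$ over some closed topological disc, outside which $C$ has only simple tangencies with the fibers.*

*Proof.* By Proposition 2.1 and Remark 2.1 of [11], there is an algebraic curve in some $\Sigma_{N_0}$ whose factorization $v$ consists of factors of the given types and of half twists. By [11, Lemma 2.3], the factorization $v\cdot\delta^{2n}$ is also that of an algebraic curve for all large $n$.

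Put $N_1=\max(N_0,\sum\lceil x_i\rceil)$. Fix such an $n$ with $n\ge2N_1-N_0+1$, and let $C$ be the corresponding curve.

Given $b$, choose a factorization $q$ into half twists with $\beta(b\cdot q)=\Delta^{2N_1}$. Counting exponent sums shows that $b\cdot q$ matches $v\cdot\delta^{2(N_1-N_0)}$. By Theorem 1.1,
$$v\cdot\delta^{2n}=b\cdot q\cdot\delta^{2(n+N_0-N_1)}.$$
Choose a system of paths for $C$ that gives the right side. A thin neighborhood of its first $r$ paths is the required disc. ∎

**3.3. Open cases.** For $r$ cusps our results leave the two values $r-1$ and $r$. For general split types the two bounds in Theorem 2.1 differ by $\max\nu(x_i)+1$.

For plane curves the best universal number of full twists is 1 or 2. One suffices if either factorization is generating, and also in the situation of Theorem 3.1(ii). We have not been able to decide the remaining case.

**Problem.** Does one full twist suffice for any two plane Hurwitz curves of the same degree with the same types of singular fibers?
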